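\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathbf{PG}}
\def\GF{\mathrm{GF}}
\def\Tr{\mathrm{Tr}}
\def\eop{\hspace*{\fill}$\blacksquare$\medskip}

\title[Translation generalized quadrangles with a regular line]{Translation generalized quadrangles with a regular line. \\ A short proof for every kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of J. A. Thas classifies the finite translation generalized quadrangles of order $(s,s^2)$ in which some line not through the translation point is regular, provided that the kernel is not $\GF(2)$. We give a short proof, which needs no hypothesis on the kernel. The restriction thereby also disappears from the applications to quadrangles with two translation points and to Moufang quadrangles.
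\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} deduced from the work of Fong and Seitz \cite{FS} that the finite Moufang quadrangles are the classical ones and their duals. The elementary approach of Payne and Thas \cite{PT} to this theorem leaves one case open, that of order $(s,s^2)$ with every point a translation point. Kantor \cite{Kantor} and K. Thas \cite{KThas} settled this case with results on 2-transitive groups.

In 2022 J. A. Thas \cite[Theorems 6.21 and 6.22]{Thas22} published a much stronger statement. Suppose that a translation generalized quadrangle $T(n,2n,q)$, $q\neq2$, has a regular line not through its base point. Then its egg is good, and the quadrangle comes from a semifield flock for $q$ odd and is classical for $q$ even. His argument passes through conics on the egg, Segre varieties and projectivities between affine spaces. It is completed by the theorem that good eggs of odd order come from flocks \cite{Thas94,Thas99} and by the theorem of Brown and Lavrauw \cite{BL} on eggs containing a pseudo-conic. The part about affine spaces is recast in \cite{Thas26}. There, as in the survey \cite{HT}, the theorem is stated only for $q\neq2$.

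Here we prove it for all $q$, using none of these results. One $3\times3$ grid gives an identity between the linear maps which describe the egg (Lemma \ref{grid}). The identity shows that these maps are additive in their parameter (Lemma \ref{additive}), and then that they define a field (Lemma \ref{field}). Goodness and the equations of the egg can then be read off. We need only basic facts from \cite{PT}, the theorems of Chevalley and Wedderburn, and the usual coordinates of a flock quadrangle.

The plan of putting an affine structure on the egg and finding a spread in a tangent space is that of \cite{Thas22}. Equation (\ref{sym}) below is a coordinate form of Lemma 6.5 there, and the transitivity in Lemma \ref{grid} is condition (T1) of \cite{Thas26}. Lemma \ref{field} combines three known devices: Hua's identity, as applied to inverse-closed additive groups in \cite{GGSZ,Mattarei}; the generic element from the proof of Wedderburn's theorem by Chevalley's; and Andr\'e's argument on the kernel of a spread \cite{Andre}. What we believe to be new is the derivation of additivity from (\ref{sym}), Lemma \ref{field} itself, and the case $q=2$.

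\section{Finite generalized quadrangles}

We follow the terminology of \cite{PT}. All generalized quadrangles (GQ) are finite, of order $(s,t)$ with $s,t>1$. Then $t\le s^2$ by \cite[1.2.3]{PT}.

For nonconcurrent lines $L,L'$, the set $\{L,L'\}^\perp$ of lines meeting both has $s+1$ elements. The line $L$ is {\em regular} if $|\{L,L'\}^{\perp\perp}|=s+1$ for all such $L'$. In that case $\{L,L'\}^{\perp\perp}=\{M,M'\}^\perp$ for any distinct $M,M'\in\{L,L'\}^\perp$. Hence:
\begin{itemize}
\item[(R)] {\em if $L$ is regular and $L'$ does not meet $L$, then a line which meets two lines of $\{L,L'\}^\perp$ meets all of them.}
\end{itemize}

\section{Translation generalized quadrangles}

Let $V$ be a vector space of dimension $2n+m$ over $\GF(q)$. An {\em egg} $O=O(n,m,q)$, $n\ne m$, is a set of $q^m+1$ subspaces $A_i$ of dimension $n$ with two properties. Any three of them span a space of dimension $3n$, and each $A_i$ lies in a (unique) {\em tangent space} $A_i^*$ of dimension $n+m$ with $A_i^*\cap A_j=0$ for all $j\neq i$.

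The GQ $T(O)=T(n,m,q)$ has order $(s,t)=(q^n,q^m)$. Its points are the vectors of $V$, the cosets $v+A_i^*$ and a symbol $(\infty)$. Its lines are the cosets $v+A_i$ and symbols $[A_i]$. The line $v+A_i$ is incident with its vectors and with $v+A_i^*$. The line $[A_i]$ is incident with the cosets of $A_i^*$ and with $(\infty)$. So distinct lines $v+A_i$ and $v'+A_j$ meet if and only if they share a vector (for $i\ne j$) or $v-v'\in A_i^*$ (for $i=j$).

Every translation generalized quadrangle (TGQ) with $s\neq t$ is such a $T(O)$, with base point $(\infty)$ \cite[8.7.1]{PT}. The lines through $(\infty)$ are regular, and $s<t$ \cite[Chapter 8]{PT}. The annihilators of the $A_i^*$ form an egg $O^\star$ in the dual space \cite[8.7.2]{PT}, and $T(O^\star)$ is the {\em translation dual} of $T(O)$. Both constructions depend only on the additive groups involved, so $\GF(q)$ may be replaced by its prime field $\GF(p)$.

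An egg with $m=2n$ is {\em good} at $A_i$ if the span of $A_i$ and any two further elements contains exactly $s+1$ elements. If $O$ is an elliptic quadric of $\PG(3,s)$, then $T(O)$ is the classical GQ $Q(5,s)$ \cite[3.2.4]{PT}.

\section{Flocks and generalized quadrangles}

Let $F=\GF(s)$, $s=p^e$, and let $\Tr$ be the trace from $F$ to $\GF(p)$. An {\em additive clan} is a family $(Q_b)_{b\in F}$ of quadratic forms on $F^2$ such that $Q_{b+b'}=Q_b+Q_{b'}$ and $Q_b$ is anisotropic for $b\neq0$. Let $P_b$ be the matrix of the polar form of $Q_b$. An additive clan defines a semifield flock $\mathcal F$ of the quadratic cone of $\PG(3,s)$, and hence a flock GQ $\mathcal S(\mathcal F)$ of order $(s^2,s)$ \cite{Thas87,TTVM}. Up to the order and signs of the coordinates, the following is the standard model of its dual.

\begin{theorem}[see Lavrauw and Penttila \cite{LP}]\label{model}
The subgroups
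\[
E_\infty=\{(a,0,0):a\in F\},\qquad E_x=\{(Q_b(x),-xP_b,b):b\in F\}\quad(x\in F^2)
\]
of $F\times F^2\times F$ form an egg whose TGQ is the point-line dual of $\mathcal S(\mathcal F)$.
\end{theorem}

This is only a change of coordinates. The GQ $\mathcal S(\mathcal F)$ is the coset geometry of the group $F^2\times F\times F^2$, with product $(x,r,c)(x',r',c')=(x+x',r+r'+c\cdot x',c+c')$ and subgroups $G_\infty=\{(0,0,c)\}$ and $G_b=\{(x,Q_b(x),xP_b)\}$. The duality sends the vector $(a,c,b)$ to the line $G_b(0,-a,c)$, and the coset $(-r,c,0)+E_x$ to the point $(x,r,c)$.

The next result says that semifield flocks of even order are linear. We include a proof, by a comparison of coefficients in the manner of Cohen and Ganley \cite{CG}.

\begin{lemma}[Johnson \cite{Johnson}]\label{even}
If $p=2$, every additive clan has the form $Q_b=\delta(b)Q$, with $Q$ anisotropic and $\delta$ an additive bijection of $F$.
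\end{lemma}
{\em Proof}\quad
The coefficient $\delta(b)$ of $x_1x_2$ in $Q_b$ is additive. It is nonzero for $b\neq0$, since $Q_b$ is not the square of a linear form. After reindexing, $Q_b=\alpha(b)x_1^2+bx_1x_2+\gamma(b)x_2^2$, where $\alpha(b)=\sum_{i<e}\alpha_ib^{2^i}$ and $\gamma(b)=\sum_{i<e}\gamma_ib^{2^i}$. Let $r$ be the largest index with $(\alpha_r,\gamma_r)\neq(0,0)$. We must show that $r=0$, so suppose that $r>0$. Anisotropy means that for all $b\neq0$
\[
1=\Tr\bigl(\alpha(b)\gamma(b)/b^2\bigr)=\sum_{k<e}\ \sum_{i,j\le r}(\alpha_i\gamma_j)^{2^k}\,b^{2^k(2^i+2^j-2)}.
\]
Reduce the exponents modulo $2^e-1$, so that doubling rotates their $e$ binary digits, and compare coefficients. For $i\le j$ the number $2^i+2^j-2$ has $j$ digits $1$ if $i=0$, and $i$ such digits if $i>0$. The constant term therefore gives $\Tr(\alpha_0\gamma_0)=1$. Exactly $r$ digits $1$ occur only for $(i,j)=(0,r),(r,0),(r,r)$, and the $e$ rotations of $2^r-1$ are distinct. So the coefficient of $b^{2(2^r-1)}$ gives
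\[
(\alpha_0\gamma_r+\alpha_r\gamma_0)^2+\alpha_r\gamma_r=0.
\]
Thus $(\alpha_r,\gamma_r)$ is a nontrivial zero of $\gamma_0^2X^2+XY+\alpha_0^2Y^2$. This contradicts $\Tr(\alpha_0^2\gamma_0^2)=1$. \eop

\section{A regular line not through the base point}

\subsection{Coordinates}
Throughout this section $\mathcal S=T(O)$ has order $(s,t)$, $s<t$, and $L$ is a regular line not incident with $(\infty)$. After a translation $L$ is an element of $O$, which we call $A_\infty$. Choose a second element $A_0$, and put $A=A_0$, $B=A_\infty$ and $C=A_0^*\cap A_\infty^*$. Then
\[
V=A\oplus C\oplus B,\qquad A_0^*=A\oplus C,\qquad A_\infty^*=C\oplus B,\qquad |C|=t.
\]
For $x\neq\infty$ the space $A_x$ is a complement of $A_\infty^*$, and $A_x^*$ is a complement of $B$. So there are linear maps $f_x:A\to C$, $g_x:A\to B$ and $h_x:C\to B$, all zero for $x=0$, such that
\[
A_x=\{(a,f_xa,g_xa):a\in A\},\qquad A_x^*=A_x\oplus\{(0,c,h_xc):c\in C\}.
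\]
They have the following properties.
\begin{itemize}
\item[(a)] $f_x-f_y$ is injective for $x\neq y$, because $A_x,A_y,A_\infty$ are independent.
\item[(b)] $g_x$ is bijective for $x\neq0$, because $A_x\cap A_0^*=0$.
\item[(c)] $h_x\neq0$ for $x\ne0$, because $A_0^*\cap A_\infty^*\cap A_x^*$ has codimension $3n$ ($O^\star$ being an egg), while $C$ has codimension $2n$.
\end{itemize}
Fix $a_0\in A\setminus\{0\}$. By (a), $x\mapsto f_xa_0$ is a bijection from the $t$ indices $x\neq\infty$ onto $C$. We use it to index by $C$, so that $f_xa_0=x$.

\subsection{The grid identity}
Let $u\in C\setminus\{0\}$. For $x\neq y$ write $x\equiv_uy$ if $u=(f_x-f_y)a$ for some $a\in A$. This $a$ is unique, and we put $d(x,y)=(g_x-g_y)a$. Also write $x\equiv_ux$, and put $d(x,x)=h_xu$. Both $\equiv_u$ and $d$ are symmetric, since interchanging $x$ and $y$ replaces $a$ by $-a$.

\begin{lemma}\label{grid}
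If $x\equiv_uy$ and $x\equiv_uz$, where $x,y,z$ need not be distinct, then $y\equiv_uz$ and
\begin{equation}\label{gridid}
d(x,x)+d(y,z)=d(x,y)+d(x,z).
\end{equation}
\end{lemma}
{\em Proof}\quad
Consider the lines
\[
M=(0,u,0)+A_\infty,\qquad N_y(b)=(0,0,b)+A_y,\qquad N'_z(b')=(0,u,b')+A_z.
\]
The line $L=A_\infty$ meets $M$ and every $N_y(b)$, but no $N'_z(b')$. The line $M$ meets every $N'_z(b')$. By the rule for concurrency in Section 3,
\[
N_y(b)\text{ meets }N'_z(b')\iff y\equiv_uz\ \text{ and }\ b'-b=d(y,z),
\]
both for $y\ne z$ and for $y=z$. Put $L'=N'_x(d(x,x))$. Then $\{L,L'\}^\perp$ contains $M$, $N_x(0)$ and $N_y(d(x,x)-d(x,y))$. The line $N'_z(d(x,z))$ meets the first two, so by (R) it meets the third. This is the assertion. \eop

For $a\in A$ define $T_a:C\to C$ by $T_ax=f_xa$, and let $\mathcal T=\{T_a:a\in A\}$. Then $T_{a+a'}=T_a+T_{a'}$ and $T_{a_0}=1$. By (a), $T_a$ is bijective for $a\neq0$. Write $h(x,y)=h_xy$.

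\begin{lemma}\label{additive}
For all $x,y\in C$,
\begin{equation}\label{sym}
h_xf_x=2g_x\qquad\text{and}\qquad h_xf_y=h_yf_x.
\end{equation}
Each $T_a$ is additive, and for each $u\ne0$ the set $K_u=\{0\}\cup\{T^{-1}u:0\neq T\in\mathcal T\}$ is a subgroup of $C$.
\end{lemma}
{\em Proof}\quad
For $x\neq y$ and $a\neq0$, apply (\ref{gridid}) with $z=y$ and $u=(f_x-f_y)a$. This gives
\[
(h_x+h_y)(f_x-f_y)=2(g_x-g_y).
\]
The case $y=0$ is the first equation of (\ref{sym}), and the second follows on expanding.

The second equation says that $h(w,T_ax)=h(x,T_aw)$. Taking $a=a_0$ shows that $h$ is symmetric, hence additive in both variables. So $h(w,T_ax)$ is additive in $x$. Therefore $c=T_a(x+y)-T_ax-T_ay$ satisfies $h(c,w)=0$ for all $w$, and $c=0$ by (c).

Consequently $x\equiv_uy$ if and only if $x-y\in K_u$. By Lemma \ref{grid} with $x=0$, the set $K_u$ is closed under subtraction. \eop

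\subsection{The field}

\begin{lemma}\label{field}
Let $C$ be a finite vector space over $\GF(p)$. Let $\mathcal T$ be an additive group of endomorphisms of $C$ which contains $1$, has order $p^e<|C|$, and whose nonzero elements are invertible. If $K_u=\{0\}\cup\{T^{-1}u:0\neq T\in\mathcal T\}$ is a subgroup for each $u\neq0$, then $\mathcal T$ is a field.
\end{lemma}
{\em Proof}\quad
Put $W_w=\mathcal Tw$. For $w\neq0$, both $W_w$ and $K_w$ have $p^e$ elements. Let $\mathcal R\supseteq\mathcal T$ be the group of all endomorphisms $R$ such that $Rw\in W_w$ for every $w$.

\smallskip
{\em Step 1: $T\mathcal RT\subseteq\mathcal R$ for all $T\in\mathcal T$.}
For distinct nonzero $S,T\in\mathcal T$ we have $T^{-1}+(S-T)^{-1}=T^{-1}S(S-T)^{-1}$, whose inverse is $T-TS^{-1}T$ (Hua's identity). Given $w\neq0$, put $u=(T-TS^{-1}T)w$. Then $w=T^{-1}u+(S-T)^{-1}u\in K_u$, that is, $u\in W_w$. Hence $TS^{-1}Tw\in W_w$, which also holds for $S=T$. So $TK_{Tw}\subseteq W_w$. The case $T=1$ gives $K_w=W_w$ for all $w\ne0$. Therefore $TW_{Tw}\subseteq W_w$, and the claim follows.

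\smallskip
{\em Step 2: each $W_w$ is invariant under $\mathcal T$.}
Let $T_1,\ldots,T_e$ be a basis of $\mathcal T$. Extend scalars to the rational function field $\mathbb L=\GF(p)(\xi_1,\ldots,\xi_e)$, and put $X=\sum\xi_iT_i$. For $R\in\mathcal R$, Step 1 applied to $T_i$, $T_j$ and $T_i+T_j$ shows that $T_iRT_i$ and $T_iRT_j+T_jRT_i$ lie in $\mathcal R$. So $R\mapsto XRX$ preserves $\mathcal R\otimes\mathbb L$. As this space contains $1$ and $X$, it contains all powers of $X$. Hence, for $w\neq0$ in $C$, the $X$-invariant space $Z=\langle w,Xw,X^2w,\ldots\rangle$ lies in $W_w\otimes\mathbb L$.

Let $\ell=\dim Z$. The characteristic polynomial $\varphi(\tau)$ of $X$ on $Z$ is a monic divisor of $\det(\tau-X)$, which is homogeneous in $\tau,\xi_1,\ldots,\xi_e$. By Gauss's lemma $\varphi$ is a factor of it in $\GF(p)[\tau,\xi_1,\ldots,\xi_e]$, and so is homogeneous of degree $\ell$. Thus $\varphi(0)$ is a form of degree $\ell\geq 1$ in $e$ variables which divides $\det X$. By hypothesis $\det X$ has no nontrivial zero over $\GF(p)$. Chevalley's theorem \cite{Chevalley} says that a form of positive degree less than $e$ in $e$ variables over a finite field has a nontrivial zero. Hence $\ell\ge e$ and $Z=W_w\otimes\mathbb L$. So for $v\in W_w$ we have $\sum\xi_iT_iv\in W_w\otimes\mathbb L$, that is, $T_iv\in W_w$ for all $i$.

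\smallskip
{\em Step 3: $\mathcal T=\mathcal R$ is a field.}
By Step 2, $W_v=W_w$ whenever $0\ne v\in W_w$. So distinct spaces $W_w$ meet trivially, and $\mathcal R$ is the ring of endomorphisms which preserve each of them. Suppose that $Rw=0$, with $R\in\mathcal R$ and $w\neq0$. For $v\notin W_w$ we have $W_v\neq W_{v+w}$, so $Rv=R(v+w)\in W_v\cap W_{v+w}=0$. As $W_w\neq C$, this forces $R=0$. Hence $R\mapsto Rw$ embeds $\mathcal R$ in $W_w$, and $\mathcal R=\mathcal T$. So $\mathcal T$ is a finite division ring, and it is a field by Wedderburn's theorem. \eop

By Lemmas \ref{additive} and \ref{field}, our $\mathcal T$ is a field $F=\GF(s)$ and $C$ is a vector space over $F$. Since $s<t\le s^2$, we have $t=s^2$ and $C=F^2$. Identifying $a$ with $T_a$, we get $A=F$ and
\begin{equation}\label{linear}
f_xa=ax .
\end{equation}

\subsection{Quadratic forms}
Identify $B$ with $F$ by any additive bijection. Every additive map $F\to\GF(p)$ is $a\mapsto\Tr(a\lambda)$ for a unique $\lambda\in F$. So for $b\in F$ and $x,y\in C$ we may define $Q_b(x)$ and $\beta_b(x,y)$ in $F$ by
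\begin{equation}\label{forms}
\Tr(b\,g_x(a))=\Tr(a\,Q_b(x)),\qquad\Tr(b\,h(x,ay))=\Tr(a\,\beta_b(x,y))\qquad(a\in F).
\end{equation}

\begin{lemma}\label{clan}
The family $(Q_b)$ is an additive clan, and $\beta_b$ is the polar form of $Q_b$.
\end{lemma}
{\em Proof}\quad
Clearly $Q_b$ is additive in $b$, and $Q_b(0)=0$. By (b), $Q_b(x)\neq0$ when $b\neq0$ and $x\neq0$. By its definition $\beta_b$ is $F$-linear in $y$. By (\ref{sym}) it is symmetric and $\beta_b(x,x)=2Q_b(x)$. This proves the lemma for $p$ odd.

Let $p=2$, so that $\beta_b$ is alternating. Let $x\neq y$, let $a,\lambda,\mu$ be nonzero with $\lambda+\mu=1$, and put $z=\mu x+\lambda y$ and $u=a\lambda\mu(x+y)$. As $x+z=\lambda(x+y)$ and $y+z=\mu(x+y)$, equation (\ref{gridid}) reads
\[
h(x,u)+(g_y+g_z)(a\lambda)=(g_x+g_y)(a\lambda\mu)+(g_x+g_z)(a\mu).
\]
By (\ref{forms}) this becomes
\[
Q_b(\mu x+\lambda y)=\mu^2Q_b(x)+\lambda^2Q_b(y)+\lambda\mu\,\beta_b(x,y),
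\]
which holds trivially also for $x=y$ and for $\lambda\in\{0,1\}$. Taking $x=0$ gives $Q_b(\lambda y)=\lambda^2Q_b(y)$. If $s>2$, any one $\lambda\neq0,1$ then gives $Q_b(x+y)=Q_b(x)+Q_b(y)+\beta_b(x,y)$ for all $x,y$. If $s=2$, then $Q_1$ equals $1$ on all nonzero vectors, so $Q_1=x_1^2+x_1x_2+x_2^2$. Its polar form is the only nonzero alternating form on $F^2$, and this is $\beta_1=h$. \eop

\subsection{Main theorems}

\begin{theorem}\label{good}
Let $O=O(n,m,q)$ be an egg, with $n\neq m$ and $q$ any prime power. Suppose that $T(O)$ has a regular line which is not incident with $(\infty)$ and is concurrent with $[A_\infty]$. Then $m=2n$ and $O$ is good at $A_\infty$.
\end{theorem}
{\em Proof}\quad
We have seen that $t=s^2$. By (\ref{linear}), for $x\neq y$,
\[
A_\infty+A_x+A_y=\{(a,c,b):c\in ax+F(y-x)\}.
\]
This space contains $A_z$ if and only if $z\in x+F(y-x)$. So it contains exactly $s+1$ elements of $O$. \eop

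\begin{theorem}\label{main}
Let $\mathcal S$ be a TGQ of order $(s,t)$, $s\neq t$, with arbitrary kernel, in which some line not incident with the base point is regular. Then $t=s^2$ and the following hold.
\begin{itemize}
\item[(i)] For $s$ odd, the point-line dual of the translation dual of $\mathcal S$ is a semifield flock GQ.
\item[(ii)] For $s$ even, $\mathcal S$ is isomorphic to the classical GQ $Q(5,s)$.
\end{itemize}
\end{theorem}
{\em Proof}\quad
(i) Identify $V=F\times F^2\times F$ with its dual by the pairing $\Tr(aa'+c\cdot c'+bb')$. The annihilator of $A_\infty^*$ is $E_\infty$. By (\ref{forms}), the vector $(a',c',b')$ annihilates all $(0,c,h_xc)$ if and only if $c'=-xP_{b'}$. It annihilates $A_x$ if and only if $a'+c'\cdot x+Q_{b'}(x)=0$. Since $xP_{b'}\cdot x=2Q_{b'}(x)$, the annihilator of $A_x^*$ is $E_x$. So $O^\star$ is the egg of Theorem \ref{model} for the clan of Lemma \ref{clan}.

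(ii) By Lemmas \ref{clan} and \ref{even}, $Q_b=\delta(b)Q$. By (\ref{forms}), $g_x(a)=\delta'(aQ(x))$, where the bijection $\delta'$ is the adjoint of $\delta$ for the trace form. Changing the identification of $B$ with $F$ by $\delta'$, we get
\[
A_x=F\,(1,x,Q(x)),\qquad A_\infty=F\,(0,0,1).
\]
These are the points of the elliptic quadric $ab=Q(c)$ of $\PG(3,s)$. Hence $\mathcal S\cong Q(5,s)$. \eop

Part (i) is worded as in Corollary 4.3 of \cite{Thas22}, which is the content of Theorem 6.22(i) of that paper.

\section{Applications}

The following consequences are drawn in \cite[Section 7]{Thas22} for kernels other than $\GF(2)$. They now hold for every kernel.

\begin{theorem}\label{two}
If a GQ of order $(s,t)$, $s\neq t$, has two distinct translation points, then the conclusions of Theorem \ref{main} hold for it.
\end{theorem}
{\em Proof}\quad
The lines through the second point are regular, and at most one of them passes through the first. \eop

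\begin{theorem}\label{all}
A TGQ of order $(s,t)$, $s\neq t$, all of whose lines are regular is isomorphic to $Q(5,s)$. In particular this holds for a GQ of order $(s,s^2)$ in which every point is a translation point.
\end{theorem}
{\em Proof}\quad
By Theorem \ref{good} the egg is good at every element. So the GQ is isomorphic to $T(\bar O)$ for an ovoid $\bar O$ of $\PG(3,s)$ \cite[8.7.4]{PT}. Such a GQ is classical if all its lines are regular \cite[3.3.3(iii)]{PT}. \eop

\begin{remark}
Theorem \ref{all} is the case of the Moufang theorem left open in \cite{PT}. With group theory it was obtained in \cite{Kantor} for Moufang quadrangles, and the classification in Theorem \ref{two} was obtained in \cite{KThas}.
\end{remark}

\section{The case $q=2$ and the role of finiteness}

In \cite{Thas22} additivity comes from a bijection between affine spaces which preserves lines. Over $\GF(2)$ every bijection does so, and this is why that field is excluded. Lemma \ref{additive} obtains additivity from the tangent spaces instead, and so is indifferent to $q$.

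Some use of finiteness in Lemma \ref{field} is unavoidable. Let $C=\mathbb H$ be the real quaternions, and let $\mathcal T=\langle1,i,j\rangle_{\mathbb R}$ act by left multiplication. Inverses of nonzero elements of $\mathcal T$ lie in $\mathcal T$, so each $K_u=\mathcal Tu$ is a subgroup. Yet $\mathcal T$ is not a ring, and the $3$-dimensional spaces $\mathcal Tw$ do not form a spread of $C$. In the terms of \cite{Thas26}, the spaces $\{(a,ax):a\in\mathcal T\}$, $x\in\mathbb H$, form a generalized affine space satisfying (T1) whose spaces at infinity are not a spread. So Theorem 5.1 of \cite{Thas26}, which asserts the spread property over any field other than $\GF(2)$, needs a further hypothesis. We have not relied on it; Step 2 of Lemma \ref{field} supplies the spread in the finite case.

\begin{thebibliography}{99}

\bibitem{Andre} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, {\em Math. Z.} {\bf 60} (1954), 156--186.

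\bibitem{BL} M. R. Brown and M. Lavrauw, Eggs in $\PG(4n-1,q)$, $q$ even, containing a pseudo-conic, {\em Bull. London Math. Soc.} {\bf 36} (2004), 633--639.

\bibitem{Chevalley} C. Chevalley, D\'emonstration d'une hypoth\`ese de M. Artin, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 11} (1935), 73--75.

\bibitem{CG} S. D. Cohen and M. J. Ganley, Commutative semifields, two dimensional over their middle nuclei, {\em J. Algebra} {\bf 75} (1982), 373--385.

\bibitem{FS} P. Fong and G. M. Seitz, Groups with a $(B,N)$-pair of rank 2, I and II, {\em Invent. Math.} {\bf 21} (1973), 1--57, and {\bf 24} (1974), 191--239.

\bibitem{GGSZ} D. Goldstein, R. M. Guralnick, L. Small and E. Zelmanov, Inversion invariant additive subgroups of division rings, {\em Pacific J. Math.} {\bf 227} (2006), 287--294.

\bibitem{HT} J. W. P. Hirschfeld and J. A. Thas, Arcs, caps and generalisations in a finite projective space, arXiv:2503.06243 (2025).

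\bibitem{Johnson} N. L. Johnson, Semifield flocks of quadratic cones, {\em Simon Stevin} {\bf 61} (1987), 313--326.

\bibitem{Kantor} W. M. Kantor, Automorphism groups of some generalized quadrangles, in {\em Advances in Finite Geometries and Designs}, Oxford University Press, 1991, 251--256.

\bibitem{LP} M. Lavrauw and T. Penttila, On eggs and translation generalised quadrangles, {\em J. Combin. Theory Ser. A} {\bf 96} (2001), 303--315.

\bibitem{Mattarei} S. Mattarei, Inverse-closed additive subgroups of fields, {\em Israel J. Math.} {\bf 159} (2007), 343--347.

\bibitem{PT} S. E. Payne and J. A. Thas, {\em Finite Generalized Quadrangles}, second edition, European Mathematical Society, Z\"urich, 2009.

\bibitem{Thas87} J. A. Thas, Generalized quadrangles and flocks of cones, {\em European J. Combin.} {\bf 8} (1987), 441--452.

\bibitem{Thas94} J. A. Thas, Generalized quadrangles of order $(s,s^2)$, I, {\em J. Combin. Theory Ser. A} {\bf 67} (1994), 140--160.

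\bibitem{Thas99} J. A. Thas, Generalized quadrangles of order $(s,s^2)$, III, {\em J. Combin. Theory Ser. A} {\bf 87} (1999), 247--272.

\bibitem{Thas22} J. A. Thas, Generalized quadrangles of order $(s,s^2)$. IV. Translations, Moufang and Fong-Seitz, arXiv:2205.15260 (2022).

\bibitem{Thas26} J. A. Thas, Generalized affine spaces, generalized ovoids and generalized quadrangles, arXiv:2606.13836 (2026).

\bibitem{TTVM} J. A. Thas, K. Thas and H. Van Maldeghem, {\em Translation Generalized Quadrangles}, World Scientific, Singapore, 2006.

\bibitem{KThas} K. Thas, The classification of generalized quadrangles with two translation points, {\em Beitr\"age Algebra Geom.} {\bf 43} (2002), 365--398.

\bibitem{Tits} J. Tits, Classification of buildings of spherical type and Moufang polygons: a survey, {\em Atti dei Convegni Lincei} {\bf 17} (1976), 229--246.

\end{thebibliography}

\end{document}
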